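# Using the BFKL Equation to Determine the Infrared Phase of the Discrete Pomeron

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the small-$\omega$ behaviour of the infrared phase of the discrete BFKL pomeron, a function which has so far been fitted to HERA data. For Hermitian LO and NLO kernels with running coupling, and for a wide class of non-perturbative dynamics, the phase of the $n$-th eigenfunction converges to that of the solution at $\omega=0$, with an error $O(n^{-1/3})$. We obtain the limit in closed form for the LO kernel with a sharp cut-off. At NLO the Balmer-like formula for the poles acquires a calculable $\ln n$ term. New particles of mass $M$ rescale the high poles by a finite factor, yet they change the amplitude only by $O(M^{-2+\epsilon})$, and the exponent 2 is optimal.

## 1 Introduction

The rise of $F_2$ at low $x$ measured at HERA probes the high-energy amplitude for gluon–gluon scattering, which obeys the BFKL equation [1]. Lipatov showed that a running coupling and an infrared boundary condition turn the BFKL cut into Regge poles $\omega_n\sim1/n$ [2]. In the semi-classical treatment all the non-perturbative information sits in the phase $\eta_n$ of each eigenfunction at low transverse momentum.

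Kowalski, Lipatov, Ross and Watt [3] described the HERA data with 120 eigenfunctions and extracted the relation

$$\eta_\Lambda=0.4-0.14\,\omega-1.9\,\omega^2-0.0265\,\omega^{-0.65},\tag{1.1}$$

where $\eta_\Lambda$ is the phase extrapolated to $\Lambda_{\rm QCD}$. They attributed the singular term to missing higher orders, or possibly to physics Beyond the Standard Model (BSM). This raises two questions. Which functions $\eta(\omega)$ can a BFKL kernel produce? And does the amplitude at low virtuality depend on arbitrarily heavy particles, as the poles do?

In this paper we answer the first question for $\omega\to0$ and the second for large masses, without assuming the semi-classical approximation. The phase tends to a constant which is fixed by a single equation at $\omega=0$. Neither higher orders nor new thresholds generate a fractional power of $\omega$. Heavy particles decouple from the amplitude as a power of their mass. The results are analytic, and no new fit is made.

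## 2 BFKL kernel with running coupling

Let $t=\ln(k^2/k_0^2)$, where $k_0$ bounds the non-perturbative region. We write $D=-i\,d/dt$, $\langle t\rangle=1+|t|$ and $t_+=\max(t,0)$. A smooth step of fixed shape, equal to 1 for $t\le L$ and to 0 for $t\ge L+1$, is denoted by $\zeta_L$.

Put $\alpha=N_c\alpha_s/\pi$ and $z=1/\alpha$. The function $z(t)$ is positive, Lipschitz and non-decreasing, and by convention constant for $t<0$. Above the last threshold it obeys, to some finite order,

$$\dot z=\beta\,(1+\bar\beta_1\alpha+\dots),\qquad\beta>0 .\tag{2.1}$$

For six flavours $\beta=7/12$ and $\bar\beta_1=13/42$.

The forward amplitude at rapidity $Y$ between two impact factors is

$${\cal A}(Y)=(\Phi_1,e^{YK}\Phi_2),\qquad K=\sqrt\alpha\,X\sqrt\alpha .\tag{2.2}$$

Here $K$ is a real self-adjoint operator on $L^2(t_{\min},\infty)$, with $-\infty\le t_{\min}\le0$. In the perturbative region $X$ has a characteristic function $\chi(\nu,\alpha)=\chi_0(\nu)+\alpha\chi_1(\nu)+O(\alpha^2)$, where

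$$\chi_0(\nu)=2\Psi(1)-2\,{\rm Re}\,\Psi(\tfrac12+i\nu)=\sum_{j\ge0}\Big(\frac{2a_j}{a_j^2+\nu^2}-\frac2{j+1}\Big),\qquad a_j=j+\tfrac12 .\tag{2.3}$$

This function has a negative derivative with respect to $\nu^2$ and vanishes at $\nu_0\approx0.6375$.

Fix a large reference point $T$. For small $\omega$ and $t\geq T$, the local frequency $\nu(t,\omega)$ is the root of $\chi(\nu,\alpha(t))=\omega z(t)$ that continues the LO root. It vanishes at a critical point $t_c\asymp1/\omega$. We set

$$\phi(t,\omega)=\int_t^{t_c}\nu(t',\omega)\,dt',\qquad\phi(\omega)=\phi(T,\omega),\qquad\psi(t)=\int_T^t\nu(t',0)\,dt' .\tag{2.4}$$

Given the exact positive eigenvalues $\omega_1\ge\omega_2\ge\dots$ of $K$, we *define* the infrared phases by the quantization condition of [3],

$$\phi(\omega_n)=\big(n-\tfrac14+\eta_n\big)\pi .\tag{2.5}$$

Moving $T$ through a region where the root stays simple adds a constant and an $O(\omega_n)$ term to $\eta_n$. At LO it can be moved to $t=0$.

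A common phase was argued for at LO in [2] and fitted in [4]. It was abandoned in [3], partly because the argument did not extend to NLO. Later papers inferred a supersymmetric threshold from such fits [5] and constructed the semi-classical Green function, including its continuum at negative $\omega$ [6]. The fit of [7] obtains the phases from an ansatz for the spectrum. The diffusion approximation was treated in [8]. A massive-gluon model was studied in [9], both numerically and by matching to a fixed-coupling phase. We know of no earlier derivation of the phase with a controlled error for the non-local kernel.

We assume three properties of the kernel.

**(H1) Quasi-locality.** Let $g$ be bounded, Lipschitz and constant for $t\le0$. Multiplication by $g$ preserves the domain of $K$, and $[X,g]$ has the integral kernel $X(t,t')(g(t')-g(t))$. For every $\kappa<1/2$,

$$|X(t,t')|\le C_\kappa|t-t'|^{-3/2}e^{-\kappa|t-t'|}\qquad\text{if }\max(t,t')>0 .$$

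**(H2) Perturbative form.** Smooth functions of compact support at sufficiently large $t$ lie in the domain. Between them $X$ is the Weyl-ordered operator with symbol $\chi(\nu,\alpha(t))+r(t,\nu)$. The function $\chi$ is real, smooth and even in $\nu$. It is $O(\langle\nu\rangle)$ together with all its derivatives, and $|\partial_t^l\partial_\nu^jr|\le C_{lj}\langle\nu\rangle\langle t\rangle^{-2-l}$.

**(H3) Stability.** There are $c_0>0$ and finitely many $e_i\in L^2$, supported in $t<0$, such that

$$(u,Xu)\le-c_0\|u\|^2+C\|\Pi u\|^2+\sum_i(e_i,u)^2 .$$

Here $\Pi u=\Pi(D)u_+$, where $u_+$ is the part of $u$ at $t>0$ and $\Pi(\nu)$ is smooth, even and of compact support. In words, rapid oscillations have negative $\omega$, and so do all but finitely many soft states.

These conditions hold for $X=\chi_0(D)$ and for $X=\chi_0(D)+\sqrt\alpha\,\chi_1(D)\sqrt\alpha$, restricted as quadratic forms to $t>0$. Here $\chi_1$ is the even part of the NLO function [10]. Both $\chi_0$ and $\chi_1$ are analytic for $|{\rm Im}\,\nu|<1/2$, with $j$-th derivatives $O(|\nu|^{-j}\ln^2|\nu|)$ in any narrower strip, which gives (H1). The composition formula (3.4) below gives (H2). At large $\nu$ one has $\chi_1\sim-\beta\chi_0^2/2$, so $\chi_1$ is bounded above. Hence $X\le\chi_0(D)+C$, and (H3) follows because $\chi_0\to-\infty$.

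The conditions survive the following additions to $X$.

1. A threshold term $\zeta_{t_i}\sqrt\alpha\,\Delta\chi_1(D)\sqrt\alpha\,\zeta_{t_i}$, where $\Delta\chi_1$ is the value of $\chi_1$ below the threshold $t_i$ minus its value above. This is bounded above because $\beta$ is larger below the threshold.
2. Any bounded symmetric kernel of compact support, however large.
3. Any self-adjoint operator on $t<0$ whose spectrum above some negative number consists of finitely many states. It may be coupled to $t>0$ by any kernel that is $O(e^{-|t-t'|/2})$. The cross term is at most $\epsilon\|u-u_+\|^2+C_\epsilon\|u_+\|^2$, so (H3) persists.

For collinearly resummed characteristic functions [11], our results apply to any Hermitian realization that obeys (H1)–(H3). We have verified the conditions only for the kernels just listed.

Since $\Pi\sqrt\alpha$ is compact, (H3) bounds $K$ above by a compact operator. The positive spectrum is therefore discrete and can accumulate only at zero. It is also infinite. Indeed, $\chi_0(D)$ is positive definite on spaces of slowly varying test functions of any finite dimension, and by (H2) so is $X$ once these functions are translated to large $t$.

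## 3 Reduction to a Schrödinger equation

In this section we show that the exact solutions are locally plane waves, up to an error $O(1/t)$. All constants are uniform for small $\omega\ge0$.

Put $u=\sqrt\alpha f$ and $P=X-\omega z$, so that $(K-\omega)f=\sqrt\alpha\,Pu$. We measure $u$ near a point $s\ge0$ by

$$\|u\|_s=\|g_su\|,\qquad g_s(t)=(1+\epsilon_0|t_+-s|)^{-4}.\tag{3.1}$$

We consider functions with $\|u\|_0<\infty$ for which every $\zeta_Lf$ is in the domain of $K$. By (H1), $Pu$ is then defined on each half-line $t<L$.

### 3.1 A local estimate

Condition (H1) gives the localization identity familiar from Schrödinger operators [12],

$$(gu,Pgu)=(g^2u,Pu)-\frac12\iint X(t,t')\,[g(t)-g(t')]^2u(t)u(t')\,dt\,dt' .\tag{3.2}$$

Take $g=g_s$, first with a cut-off at large $t$ which is then removed. The logarithmic derivative of $g_s$ is $O(\epsilon_0)$. By the Schur test the double integral is $O(\epsilon_0^2)\|u\|_s^2$, and $\|[\Pi,g_s]u\|=O(\epsilon_0)\|u\|_s$. We fix $\epsilon_0$ so small that the term $c_0$ in (H3) absorbs both. Then

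$$\|(1+\omega z)^{1/2}u\|_s\le C\Big(\|Pu\|_s+\|\Pi u\|_s+\langle s\rangle^{-4}\sum_i|(e_i,u)|\Big).\tag{3.3}$$

### 3.2 Factorization of the kernel

Let $S^{-j}$ be the class of symbols whose derivatives $\partial_t^l\partial_\nu^i$ are $O(\langle t\rangle^{-j-l})$ and decrease rapidly in $\nu$. Their integral kernels are $O(\langle t\rangle^{-j})$ and decrease faster than any power of $|t-t'|$. We use the Weyl composition formula ([13], Theorem 18.5.4) for the metric $dt^2/\langle t\rangle^2+d\nu^2$. It states that a product of two operators has the symbol

$$p_1\#p_2=p_1p_2+\frac1{2i}\{p_1,p_2\}+\dots,\tag{3.4}$$

where the remainder obeys the symbol bounds of $p_1p_2$ with an extra factor $\langle t\rangle^{-2}$.

Inside symbols, we continue $z$ smoothly to a constant, and $r$ to zero, between $T$ and $T-1$. The coupling is then small everywhere. Write $\sigma=\omega z$ and $p=\chi-\sigma+r$. Note that $\partial_t^l\sigma=O(\sigma\langle t\rangle^{-l})$ uniformly in $\omega$.

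On any fixed range of $\nu$, and for $T$ large, $\chi$ is a smooth function of $\nu^2$ with negative derivative. It extends smoothly to slightly negative $\nu^2$. Thus $\chi=\sigma$ has a simple root $\nu^2=Q(\sigma,\alpha)$ for $\sigma$ between zero and a value slightly above $4\ln2$. We continue $Q$ to larger $\sigma$ as a smooth negative function, equal to $-1$ for $\sigma\ge4$. With $q(t)=Q(\sigma(t),\alpha(t))$ we obtain

$$\chi-\sigma=W\ell,\qquad\ell=q-\nu^2,\qquad W\asymp1+\sigma ,\tag{3.5}$$

where $W$ is smooth.

Let $\theta=\theta_1(\nu)\theta_2(\sigma)$. The even cut-off $\theta_1$ has compact support and equals 1 near $[-\nu_0,\nu_0]$ and on the support of $\Pi$. The smooth positive function $\theta_2$ equals 1 for $\sigma\le4$ and $\sigma^{-1/2}$ for large $\sigma$. Define

$$m=\theta W^{-1/2},\qquad b_0=\theta W^{1/2},\qquad b_1=\frac{\{m,W\ell\}-\{\ell,b_0\}}{2i\,\ell}.$$

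Since $\{W^{-1/2},W\ell\}=\{\ell,W^{1/2}\}$, the numerator of $b_1$ vanishes in a fixed neighbourhood of the zeros of $\ell$. Hence $b_0\in S^0$, $b_1\in S^{-1}$, and (3.4) gives

$$m\#p-\ell\#(b_0+b_1)\in S^{-2}.\tag{3.6}$$

Let $Bu$ denote the operator with symbol $b_0+b_1$ applied to $u_+$. It is real. On the support of $\Pi$ the symbol $b_0$ is bounded below, so $\Pi-(\Pi/b_0)\#(b_0+b_1)\in S^{-1}$. Equation (3.3) therefore implies

$$\|(1+\omega z)^{1/2}u\|_s\le C\big(\|Pu\|_s+\|Bu\|_s+\|u/\langle t_+\rangle\|_s\big).\tag{3.7}$$

### 3.3 Passage through the critical point

The envelope of the Airy solution is $\mu(t)=(|q|+\omega^{2/3})^{-1/4}$. For $\omega>0$ we have $|q|\asymp\min(1,\omega|t_+-t_c|)$, and for $\omega=0$ we have $q\asymp1$. It follows that $\mu$ is bounded below, $\mu(0)$ is bounded above, and

$$\mu(t)\le C\mu(t')\langle t-t'\rangle^{1/4},\qquad\int_t^\infty\frac{\mu(t')^2}{t'^2}\,dt'\le\frac Ct .\tag{3.8}$$

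Fix a source $h\in L^2$ that vanishes at large $t$. By a *solution* we mean a real pair $(u,c)$ with

$$Pu=c\,h,\qquad N\equiv|c|+\sup_s\frac{\|u\|_s}{\mu(s)}<\infty .\tag{3.9}$$

For $\omega>0$ we also require $f$ to lie in the domain of $K$.

Apply the operator identity (3.6) to $u_+$. The first term, at a point $t$, pairs $u_+$ with the image under $p$ of a Schwartz function centred at $t$. We may drop the part of that function below $T+2$, and then replace $p$ by $P$ and $u_+$ by $u$. By (H1) and (H2), the errors decrease faster than any power of $t$. So does the resulting overlap with $ch$. Consequently $v=Bu$ obeys

$$\ddot v+qv=R,\qquad|R(t)|\le CN\mu(t)/t^2,\qquad t\ge T.\tag{3.10}$$

For $\omega>0$ the homogeneous equation has one simple turning point. Put $\frac23\xi^{3/2}=\phi(t,\omega)$, with $\xi$ continued to negative values beyond $t_c$. Olver's theorem ([14], Chapter 11, Theorem 3.1) gives solutions approximated by $(\xi/q)^{1/4}{\rm Ai}(-\xi)$ and $(\xi/q)^{1/4}{\rm Bi}(-\xi)$. Their errors, relative to the Airy envelopes, are controlled by the integral of

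$$\Big|\,|q|^{-1/4}\frac{d^2}{dt^2}|q|^{-1/4}-\frac{5|q|^{1/2}}{16|\xi|^3}\Big|$$

over $(t,\infty)$ and $(T,t)$ respectively.

The integral over $(t,\infty)$ is $O(1/t+\omega)$. Below $t_c/2$ this follows from $q^{(j)}=O(t^{-j})$. Above $t_c/2$, $q$ is a uniformly smooth function of $\omega t$ with a simple zero, and rescaling gives $O(\omega)$.

We thus have solutions $y,\bar y$ with unit Wronskian and with $|y|\le C\mu/{\cal E}$, $|\bar y|\le C\mu{\cal E}$. Here ${\cal E}=1$ below $t_c$ and ${\cal E}=\exp\int_{t_c}^t|q|^{1/2}$ above it. For any fixed $\delta>0$,

$$y=q^{-1/4}\sin\big(\phi(t,\omega)+\tfrac\pi4\big)+O(1/t),\qquad T\le t\le(1-\delta)t_c .\tag{3.11}$$

Since $v$ grows at most like a power, variation of constants gives

$$v=Ay-y\int_{t_c}^t\bar yR-\bar y\int_t^\infty yR=Ay+O(N\mu/t).\tag{3.12}$$

The estimate uses (3.8) and, for $t>2t_c$, the exponential growth of ${\cal E}$. The *amplitude* $A$ is linear in $(u,c)$, and $|A|\le CN$. Setting $y=0$ for $t<T$ and using (3.7), we find

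$$\|(1+\omega z)^{1/2}u\|_s\le C\Big(|A|\,\|y\|_s+\frac{N\mu(s)}{\langle s\rangle}\Big)\le C\mu(s)\Big(|A|+\frac N{\langle s\rangle}\Big).\tag{3.13}$$

For $T\le s\le(1-\delta)t_c$ put $\nu_s=\nu(s,\omega)$ and

$$w_s(t)=(1-\zeta_{T+1})\sqrt{\frac2{|\partial_\nu\chi(\nu_s,\alpha(s))|}}\ \sin\big(\phi(s,\omega)+\tfrac\pi4-\nu_s(t-s)\big).$$

On a plane wave, $P$ and $B$ act as multiplication by their symbols, up to $O(1/\langle t\rangle)$. Freezing the symbols at $t=s$ costs $O(\langle t-s\rangle/s)$, and linearizing the phase of $y$ costs $O(\langle t-s\rangle^2/s)$. At the root we have $|\partial_\nu\chi|=2\nu_sW$. It follows that $\|Pw_s\|_s$ and $\|Bw_s-y\|_s$ are $O(1/s)$. Applying (3.7) to $u-Aw_s$ gives

$$\|u-Aw_s\|_s\le C_\delta N/s .\tag{3.14}$$

At $\omega=0$ there is no turning point. The homogeneous solutions are $q^{-1/4}e^{\pm i\psi}(1+O(1/t))$, and both integrals in (3.12) are taken from infinity. Equations (3.12)–(3.14) then hold with $\psi(t)+\vartheta$ in place of $\phi(t,\omega)+\pi/4$, for some constant phase $\vartheta$.

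## 4 $\eta$–$\omega$ relation

**Result 1.** *Assume (H1)–(H3). The equation $Xu_*=0$ has a solution, square integrable on $t<0$, such that*

$$u_*(t)=\sqrt{2/|\chi_0'(\nu_0)|}\ \sin\big(\psi(t)+\vartheta_*\big)+O(1/t)\tag{4.1}$$

*in mean square over unit intervals. Its phase $\vartheta_*$ is unique modulo $\pi$. For large $n$ the eigenvalues are simple, and there is a fixed integer $n_0$ such that*

$$\eta_n=n_0-\vartheta_*/\pi+O(\omega_n^{1/3}).\tag{4.2}$$

### 4.1 Conservation of flux

For $\omega>0$ define $\vartheta=3\pi/4-\phi(\omega)$. Take a large $L\le t_c/2$. By (3.14), every solution is given near $L$ by

$$A\sqrt{2/|\chi_0'(\nu_0)|}\ \sin\big(\psi(L)+\vartheta+\nu_0(t-L)\big),$$

with an error $O(N(1/L+\omega L^2))$.

Let $\tilde u$ be a solution with $\omega=c=0$, and mark its parameters by tildes. Hermiticity gives

$$c\,(h,\tilde u)=(u,[X,\zeta_L]\tilde u)-\omega\,(u,z\zeta_L\tilde u).\tag{4.3}$$

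By (H1) the commutator term is bounded by $C\|u\|_L\|\tilde u\|_L$, so we may insert the plane waves into it. By (H2) we may then replace $X$ by $\chi_0(D)$, at the cost of a further $O(1/L)$.

The integral $\int e^{-i\nu't}[\chi_0(D),\zeta_L]e^{i\nu t}dt$ equals $i\chi_0'(\nu)$ for $\nu'=\nu$. It vanishes for $\nu'=-\nu$ because $\chi_0$ is even. Therefore

$$c\,(h,\tilde u)=A\tilde A\sin(\tilde\vartheta-\vartheta)+O\big(N\tilde N(1/L+\omega L^2)\big).\tag{4.4}$$

### 4.2 The limit $\omega\to0$

Consider a sequence of solutions with $\omega\to0$ and $N$ bounded. Along a subsequence, $u$ converges weakly on each half-line $t<L$, while $c$, $A$ and $\vartheta$ (modulo $2\pi$) also converge. The graph of $K$ is weakly closed, so by (H1) the limit is a solution at $\omega=0$. Passing to the limit in (3.14) at fixed $s$ shows that its amplitude and phase are the limits of $A$ and $\vartheta$.

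*If $N=1$ along the sequence, the limit is not zero.* Suppose that it were. Then $A$, $c$, $(e_i,u)$ and $\|\Pi u\|_s$ would all tend to zero, the last by dominated convergence. By (3.3), $\|u\|_s\to0$ uniformly for bounded $s$. By (3.13), $\|u\|_s/\mu(s)$ is uniformly small for large $s$. Hence $N\to0$, a contradiction.

A non-local equation may have solutions with $\omega=c=A=0$. Call their space ${\cal Z}$. It is finite-dimensional, since otherwise it would contain a sequence with $N=1$ tending weakly to zero.

For $u_0\in{\cal Z}$, (3.13) gives $\|u_0\|_s=O(1/s)$. Feeding this back into (3.10), (3.12) and (3.7) gains one power of $s$, and a second iteration gives $\|u_0\|_s=O(s^{-3})$. We may thus let $L\to\infty$ in (4.3). For $\omega>0$, if $c=0$ or $h\perp{\cal Z}$, the result is

$$(u,zu_0)=0\qquad\text{for all }u_0\in{\cal Z}.\tag{4.5}$$

Because $\mu\le C\langle t\rangle^{1/4}$, this relation survives the limit $\omega\to0$.

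Now take a sequence of eigenfunctions with $N=1$. Its limit is non-zero and obeys (4.5), so it is not in ${\cal Z}$. Normalized to unit amplitude, it is the function $u_*$ of (4.1). At $\omega=c=0$, (4.4) gives $A\sin(\vartheta_*-\vartheta)=0$. Every homogeneous solution at $\omega=0$ is therefore a multiple of $u_*$ plus an element of ${\cal Z}$. This proves that $\vartheta_*$ is unique modulo $\pi$.

### 4.3 Quantization

Choose $h\perp{\cal Z}$ with $(h,u_*)=1$, which is possible since ${\cal Z}$ is finite-dimensional. Equation (4.4) with $L=\omega^{-1/3}$ becomes

$$c=-A\sin\Theta(\omega)+O(N\omega^{1/3}),\qquad\Theta(\omega)=\phi(\omega)+\tfrac\pi4+\vartheta_* .\tag{4.6}$$

The function $\Theta$ increases monotonically to infinity as $\omega$ decreases to zero.

For small $\omega$ we have $N\le C|A|$. Otherwise there would be a sequence with $N=1$ and $A\to0$. By (4.6) it would have $c\to0$, and its limit would be a non-zero element of ${\cal Z}$ obeying (4.5), which is impossible.

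The solutions at a given small $\omega>0$ thus form a space of dimension at most one. The dimension is exactly one, because $K-\omega$ either has a null vector or is invertible. We normalize $A=1$. The eigenvalues are then simple, and they are the points where $c=0$. At each of them

$$\sin\Theta(\omega_n)=O(\omega_n^{1/3}).\tag{4.7}$$

It remains to show that each window $|\Theta-j\pi|\le\delta$ contains exactly one eigenvalue, for small fixed $\delta$ and large $j$. Throughout the window,

$$|(h,u)-(-1)^{j+1}|<\tfrac12 .\tag{4.8}$$

Indeed, along any sequence with $\Theta-j\pi\to0$ and $j\to\infty$ we have $c\to0$. Since $\vartheta=\vartheta_*+\pi-\Theta$, Section 4.2 shows that $(-1)^{j+1}u$ tends weakly to $u_*$.

Consider ${\cal G}(\omega)=(\sqrt\alpha h,(K-\omega)^{-1}\sqrt\alpha h)=(h,u)/c$. By the spectral theorem it increases strictly between its poles. By (4.8) it has no zero in the window, and every eigenvalue there is a pole. Hence $1/{\cal G}$ is continuous and strictly monotonic across the window. By (4.6) it has opposite signs at the two ends, so it vanishes exactly once.

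Together with (4.7) this gives $\Theta(\omega_n)=(n+n_0)\pi+O(\omega_n^{1/3})$, which is (4.2). ∎

## 5 The phase for a sharp cut-off

For the LO kernel restricted to $k>k_0$, the equation $Xu_*=0$ does not contain the coupling, and it can be solved by the Wiener–Hopf method. That method was applied to fixed-coupling BFKL with cut-offs in [15]. The half-line solution below is also a special case of Kwaśnicki's formula for subordinate Brownian motions [16]; for BFKL evolution as a random walk see [17]. What is new is that, by Result 1, this solution fixes the phase of the running-coupling poles.

**Result 2.** *For $j\ge1$ let $d_j\in(j,j+\frac12)$ solve $\pi\tan\pi d=2[\Psi(d+\frac12)-\Psi(1)]$. For the LO kernel with a sharp cut-off, the phase at $k_0$ obeys*

$$\lim_{n\to\infty}\eta_n=-\frac1\pi\sum_{j\ge0}\Big(\arctan\frac{\nu_0}{a_j}-\arctan\frac{\nu_0}{d_{j+1}}\Big)\approx-0.23\pmod1 .\tag{5.1}$$

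*The limit is independent of $k_0$, of the $\beta$-function and of all thresholds.*

To see this, note from (2.3) that

$$W_0(\nu)\equiv\frac{\chi_0(\nu)}{\nu_0^2-\nu^2}=\sum_{j\ge0}\frac{2a_j}{(a_j^2+\nu_0^2)(a_j^2+\nu^2)} .$$

As a function of $\nu^2$ this has positive residues. Such a function has simple real zeros which interlace with its poles, and it is a constant times the product of the corresponding linear factors ([18], Lecture 27). The reflection formula for $\Psi$ places the zeros at $\nu^2=-d_j^2$. Thus

$$W_0(\nu)=E(i\nu)E(-i\nu),\qquad E(\lambda)=\sqrt{W_0(0)}\prod_{j\ge0}\frac{1+\lambda/d_{j+1}}{1+\lambda/a_j}.$$

For ${\rm Re}\,\lambda\ge0$, interlacing gives $|1+2\lambda|^{-1}\le|E(\lambda)/E(0)|\le1$.

Let $u$ vanish for $t<0$ and have Laplace transform $1/[(\lambda^2+\nu_0^2)E(\lambda)]$. Subtracting the two poles leaves a function which is analytic in the right half-plane and $O(1/|\lambda|)$ at infinity. For $t>0$, therefore, $u$ is $\nu_0^{-1}{\rm Im}[e^{i\nu_0t}/E(i\nu_0)]$ plus a square-integrable function. The same decay places $u$ locally in the form domain of $\chi_0(D)$.

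The Fourier transform of $\chi_0(D)u$ is $E(-i\nu)$. This is the transform of a square-integrable function supported in $t<0$. Hence $Xu=0$ and $\vartheta_*=-\arg E(i\nu_0)$, which is (5.1). ∎

The first roots are $d_j\approx1.140,\ 2.230,\ 3.269,\ 4.291$. Pairing $d_j$ with $a_j$ gives $\vartheta_*\approx0.906-0.108-0.029-0.012-0.007-\dots\approx0.73$.

## 6 Positions and residues of the poles

Define

$${\cal I}=\int_0^{\nu_0}\chi_0\,d\nu\approx0.963,\qquad\gamma=\frac{\chi_1(\nu_0)}{|\chi_0'(\nu_0)|}-\bar\beta_1\nu_0,\qquad f_*=\sqrt z\,u_* .$$

**Result 3.** *Assume (H1)–(H3). Then*

$$\frac{\cal I}{\pi\beta\,\omega_n}=n-\frac\gamma{\pi\beta}\ln n+{\rm const}+o(1),\tag{6.1}$$

*and the infrared dynamics affects neither of the first two terms. If $\langle t_+\rangle^2\Phi_i\in L^2$, the normalized eigenfunctions obey*

$$(\Phi_1,f_n)(f_n,\Phi_2)=\frac{\cal I}{\pi^2\beta n^2}\big[(\Phi_1,f_*)(f_*,\Phi_2)+o(1)\big].\tag{6.2}$$

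The leading term of (6.1) is Lipatov's [2]. The $1/n^2$ law and the corresponding normalization were found semi-classically in [6].

We split the integral for $\phi(\omega)$ at $\sigma=1$. The part with $\sigma>1$ is $\omega^{-1}\int\sqrt{Q(\sigma,\omega/\sigma)}\,d\sigma/\dot z$. Since $Q$ has a simple zero, this is $1/\omega$ times a smooth function of $\omega$. For $\sigma<1$, expansion in $\alpha$ gives

$$\nu\,dt=\frac{dz}\beta\Big[\nu^{(0)}(\sigma)+\frac{\nu^{(1)}(\sigma)}z+O(z^{-2})\Big],\qquad\chi_0(\nu^{(0)})=\sigma,\qquad\nu^{(1)}(0)=\gamma .$$

The second term integrates to a logarithm. The integral of the third has a limit by dominated convergence. Using $\int_0^{4\ln2}\nu^{(0)}d\sigma={\cal I}$, we obtain

$$\phi(\omega)=\frac{\cal I}{\beta\omega}+\frac\gamma\beta\ln\frac1\omega+{\rm const}+o(1).\tag{6.3}$$

With Result 1 this proves (6.1).

For the residues we need $\|f\|^2=\int zu^2dt$ for the eigenfunction with $A=1$. We compare it with

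$$|\phi'(\omega)|=\int_T^{t_c}\frac{z\,dt}{|\partial_\nu\chi|}=\frac{\cal I}{\beta\omega^2}\,(1+o(1)).$$

On $t<(1-\delta)t_c$ the two integrals differ by $O_\delta(1/\omega)$, by (3.14) and an integration by parts in the oscillating term. The region $|t-t_c|<\delta t_c$ contributes $O(\sqrt\delta/\omega^2)$ to each, by (3.13). For $s>(1+\delta)t_c$ the first bound in (3.13) gives $\omega\|\sqrt z\,u\|_s^2\le C_\delta/s^2$, so that region contributes $O_\delta(1)$.

Letting $\omega\to0$ and then $\delta\to0$, we find $\|f\|^2\sim|\phi'(\omega_n)|\sim\pi^2\beta n^2/{\cal I}$. By Section 4.3, $\pm f$ tends weakly to $f_*$ on each half-line $t<L$, with local norms uniformly $O(t^{3/4})$. This proves (6.2). ∎

The logarithm is present in QCD. At $\nu_0$ the terms of $\chi_1$ proportional to $\chi_0$ drop out. For six flavours, the five remaining terms in the expression of [10] are $6\zeta(3)$, the flavour-dependent trigonometric term, the $\Psi''$ terms, the $\pi^3$ term and the alternating series. In that order they give $4\chi_1(\nu_0)\approx7.2-7.7+6.2+8.2-2.0\approx12$. With $|\chi_0'(\nu_0)|\approx3.8$, (6.1) reads

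$$\frac{0.525}{\omega_n}\approx n-0.3\ln n+{\rm const}.\tag{6.4}$$

## 7 The Green function and heavy thresholds

Suppose that new particles of mass $M$ change $\beta$ to $\beta_M>0$. By (6.1) the high poles are multiplied by $\beta/\beta_M$, however large $M$ is, as was stressed in [5]. We now show that the amplitude does not inherit this sensitivity.

As in [3,5], the new particles are switched on above $t_M=\ln(M^2/k_0^2)$. We assume that the couplings agree below $t_M$, and that $K_M$ and $K$ have the same domain and matrix elements among functions supported there. We also assume that the new coupling is non-increasing, and that $K_M$ obeys (H1) and $X_M\le C$ with constants independent of $M$. The NLO threshold terms of Section 2 have these properties.

**Result 4.** *For every $0<\kappa<1/2$ and $\epsilon>0$ there is a constant $C$ such that, for all large $M$ and all $Y\ge0$,*

$$|{\cal A}_M(Y)-{\cal A}(Y)|\le C\Big(\frac{k_0}M\Big)^{4\kappa}e^{(\omega_1+\epsilon)Y}\,\|e^{\kappa t_+}\Phi_1\|\,\|e^{\kappa t_+}\Phi_2\| .\tag{7.1}$$

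*In general the power of $1/M$ cannot exceed 2, even for impact factors of compact support.*

In our normalization the photon impact factor falls like $e^{-t/2}$ up to logarithms of $k$, so the norms are finite. Power suppression is what the factorization arguments of [19] would suggest. The proof uses exponential weights, in the manner of Combes and Thomas [20].

First we bound the spectrum of $K_M$. Take smooth functions with $g_1^2+g_2^2=1$, where $g_1$ falls from 1 to 0 between $t_M-2$ and $t_M-1$. Summing (3.2) over $g_1$ and $g_2$ gives

$$(f,K_Mf)\le\omega_1\|g_1f\|^2+C\alpha(t_M-2)\|g_2f\|^2+C\sqrt{\alpha(t_M-2)}\,\|f\|^2 .$$

Hence $K_M\le\omega_1+\epsilon/4$ for large $M$.

Next let $\rho(t)=\kappa\min((t-T_1)_+,\,t_M-T_1)$, and use (3.2) with $g=e^{\pm\rho}$. The double integral involves only $\max(t,t')>T_1$. By (H1), with an exponent between $\kappa$ and $1/2$, it is at most $C\sqrt{\alpha(T_1)}\|gf\|^2$. For $T_1$ large but independent of $M$, both kernels therefore satisfy

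$$(e^{\pm2\rho}f,Kf)\le\Omega\,\|e^{\pm\rho}f\|^2,\qquad\Omega=\omega_1+\epsilon/2 .\tag{7.2}$$

Put $f=e^{YK}\Phi_2$ and $f_M=e^{YK_M}\Phi_2$. The upper sign in (7.2) bounds both $\|e^\rho f\|$ and $\|e^\rho f_M\|$ by $e^{\Omega Y}\|e^\rho\Phi_2\|$.

Let $\zeta=\zeta_{t_M-2}$ and $\Delta=\zeta(f-f_M)$. On $t<t_M$,

$$\partial_Y\Delta=K\Delta+[\zeta,K]f-[\zeta,K_M]f_M .$$

The kernels of the commutators vanish unless $\max(t,t')\ge t_M-2$. In that case

$$\rho(t)+\rho(t')\ge2\kappa t_M-\kappa|t-t'|-C .$$

The Schur test gives $\|e^{-\rho}[\zeta,K]e^{-\rho}\|\le Ce^{-2\kappa t_M}$, and likewise for $K_M$. We pair the equation for $\Delta$ with $e^{-2\rho}\Delta$ and use the lower sign in (7.2). Since $\Delta=0$ at $Y=0$, Gronwall's inequality yields

$$\|e^{-\rho}\Delta\|\le CYe^{\Omega Y}e^{-2\kappa t_M}\|e^\rho\Phi_2\| .$$

On the support of $1-\zeta$ we have $e^{-\rho}\le Ce^{-2\kappa t_M}e^\rho$. So $(1-\zeta)(f-f_M)$ obeys the same bound without the factor $Y$. Pairing with $\Phi_1$ and absorbing $Y$ into $e^{\epsilon Y/2}$ proves (7.1).

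To show that the power is optimal, take the LO kernel with a sharp cut-off, and $z-z_M=(\beta-\beta_M)(t-t_M)_+$ with $\beta_M<\beta$. Let $\Phi_1=\Phi_2=\Phi\ge0$ be non-zero and of compact support. Put $F=\sqrt z\,\Phi$ and $H=\omega z-X$, with fixed $\omega>\omega_1+\epsilon$. The Laplace transform of ${\cal A}$ is $(F,u)$, where $u=H^{-1}F$ maximizes $2(F,u)-(u,Hu)$.

Using $u$ as a trial function for $H_M$ gives

$$(F,H_M^{-1}F)-(F,H^{-1}F)\ge\omega\int(z-z_M)\,u^2dt .\tag{7.3}$$

Off the diagonal $X(t,t')=1/(2\sinh\frac12|t-t'|)>0$, so the maximizer is non-negative. Let $\varphi\ge0$ be a smooth bump of fixed shape on $J=[t_M+1,t_M+2]$. Then $H\varphi\le Ct_M$ on $J$, while $H\varphi\le-C^{-1}e^{-|t-t_M|/2}$ outside $J$.

Since $(H\varphi,u)=(\varphi,F)=0$, we find $\int_Ju\ge C^{-1}e^{-t_M/2}/t_M$. The right-hand side of (7.3) is thus at least a constant times $M^{-2}/\ln^2M$. A bound of the form (7.1) with a power greater than 2 would contradict this after Laplace transformation. ∎

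## 8 Comparison with the fits to HERA data

1. Equation (1.1) cannot continue to $\omega\to0$ for any kernel obeying (H1)–(H3). Along the spectrum its right-hand side is unbounded, while its steps tend to zero. It therefore fails to converge even modulo 1.

2. The singular term cannot be an asymptotic effect of missing orders or missing particles. Suppose the true $\omega_n$ are inserted into (2.5), but $\phi$ is computed from an approximate $\chi$ and $\beta$-function. By (4.2) and (6.3), the apparent phase is $c_1/\omega+c_2\ln\omega+c_3+o(1)$. Both $c_1$ and $c_2$ vanish once the particle content and the NLO terms are correct.

3. The ansatz of [7], in which $1/\omega_n$ is linear in $n$, omits the logarithm in (6.4). Any resummation that reproduces the NLO kernel has the same coefficient $\gamma$.

4. By (6.2), the poles beyond $n_{\max}$ contribute, at fixed $Y$,
$$\frac{\cal I}{\pi^2\beta\,n_{\max}}\big[(\Phi_1,f_*)(f_*,\Phi_2)+o(1)\big].$$
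This single term can be added to a truncated sum. The truncation error depends on the value of $\beta$ above the heaviest threshold, with no suppression by its mass.

5. With the infrared kernel and the impact factors held fixed, any BSM effect on the amplitude that is not power suppressed must come from an approximation. Candidates are the truncation of the sum, the treatment of the continuum and the semi-classical matching at the threshold. We have not established which of these matters in [5,6].

These statements are asymptotic in $n$ or in $M$, and we have not evaluated the constants in the error terms. They do not exclude a substantial variation of the phase over a finite range of $n$, and they do not call into question the quality of the published fits as descriptions of $F_2$.

## 9 Summary and conclusions

We have shown that the infrared phase of the discrete BFKL pomeron is not a free function at small $\omega$. For a Hermitian, quasi-local and stable kernel it converges to the phase of the solution at $\omega=0$. Lipatov's common phase is thus correct as a limit, at NLO as well as at LO. For the LO kernel with a sharp cut-off its value is $-0.23$ modulo 1.

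To the accuracy of (6.1), the high poles are fixed by two perturbative coefficients and one non-perturbative constant. Their residues are fixed by one function. New particles move these poles, but the effect on the complete amplitude is suppressed essentially as $1/M^2$.

A natural next step is a fit in which the infrared kernel is parametrized in place of the phases. Such a fit would satisfy all these constraints automatically.
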